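# Soap films with elastic boundary: rigidity in every topology and knotted exceptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the Euler–Plateau energy with nonzero elastic modulus has a non-planar compact equilibrium. Off one explicit hypersurface in parameter space, every equilibrium is planar, whatever its topology. On that hypersurface, the non-planar equilibria are the non-planar critical points of the isoperimetric quotient $L^2/A$, suitably scaled. We construct infinitely many embedded ones in closed form: minimal Möbius bands and annuli bounded by torus knots and links of constant curvature. We also construct embedded knotted equilibria for the classical Euler–Plateau problem.

## 1. Introduction

A *surface* is a smooth immersion $X:\Sigma\to\mathbb R^3$ of a compact connected surface with nonempty boundary, orientable or not. Write $A$ for its area, $L$ for its boundary length, $K$ for its Gauss curvature, and $\kappa$ for the curvature of its boundary. Gruber, Pámpano and Toda [GPT] study the energy

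$$E=\sigma A+\eta\int_\Sigma K+\oint_{\partial\Sigma}(\alpha\kappa^2+\beta),\qquad \sigma,\alpha>0,\quad \eta,\beta\in\mathbb R,$$

with the aim of classifying its critical points, or *equilibria*. The case $\eta=0$ is the Euler–Plateau problem of Bernatzki–Ye [BY] and Giomi–Mahadevan [GM].

### Previous results

For $\eta\ne0$, [GPT] proves that an equilibrium is planar in each of these cases:

- it is a disk;
- it is axially symmetric;
- the geodesic torsion vanishes somewhere on a boundary component whose geodesic curvature is not identically equal to one exceptional constant.

The non-planar examples in [GPT] are local, or lie in a quotient of $\mathbb R^3$. The existence of compact non-planar equilibria was left open, even for annuli. Palmer and Pámpano [PP] study the same boundary conditions with $\sigma=0$. For $\eta=0$, non-planar shapes were found experimentally and numerically in [GM], and Chen and Fried [CF] analyze bifurcation from the disk.

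A second problem turns out to be decisive. Call a surface a *closed thread surface* if it is critical for $L^2/A$ under all variations. Equivalently, it is minimal and its boundary consists of asymptotic curves of one constant geodesic curvature, which we call its *curvature*.

This is the classical thread problem [A; DHT, Ch. 5] with no supporting wire. By Brendle's theorem [B], the flat disk minimizes $L^2/A$ among minimal surfaces in $\mathbb R^3$. Boutillier, Hauswirth and Rodríguez [BHR] recently constructed embedded minimal surfaces bounded by thread arcs that meet at cusps. I know of no earlier non-planar example with smooth closed threads.

### New results

Call the parameters *resonant* if

$$\eta>0\qquad\text{and}\qquad 8\sigma\alpha^2=\eta(\eta^2-4\alpha\beta).$$

The second relation appears in [GPT] as an exceptional case.

**Theorem A.** *Let $\eta\neq0$.*

1. *If the parameters are not resonant, every equilibrium is planar.*
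2. *If they are resonant, the non-planar equilibria are exactly the non-planar closed thread surfaces of curvature $\eta/2\alpha$. Infinitely many of these are embedded and pairwise non-isotopic.*
3. *Every non-planar equilibrium is unstable. Hence, for all parameters and in every topological class, every smooth local minimizer is planar.*

Planar equilibria are bounded by area-constrained elasticae [GPT]. Part 1 therefore reduces the non-resonant problem to a classical ordinary differential equation.

An *$N$-band* is an embedded surface isotopic to the standard unknotted band with $N$ half twists, of either handedness. It is a Möbius band for odd $N$ and an annulus for even $N$. Its boundary is a $(2,\pm N)$ torus knot or link.

**Theorem B.** *For every $N\ge3$ there is a non-planar closed thread surface, given explicitly by theta functions, with a rotational symmetry of order $N$. It is a Möbius band for odd $N$ and an annulus for even $N$. For all large $N$ it is an $N$-band.*

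So the flat disk is not the only embedded critical point of $L^2/A$.

**Theorem C.** *Let $\eta=0$ and fix $\sigma,\alpha>0$.*

1. *For every $\beta$ outside a countable set, and all large $N$, some $N$-band is an equilibrium.*
2. *There are $0<c_1<c_2$ such that, for every large $L$ and every integer $N\in[c_1L,c_2L]$, some $N$-band of boundary length $L$ is critical for $\sigma A+\alpha\oint\kappa^2$ at fixed length.*

We do not classify all closed thread surfaces, and we prove embeddedness only for large $N$.

Section 3 proves rigidity, Section 4 proves Theorem B, Section 5 completes Theorem A, and Section 6 proves Theorem C. Auxiliary notation is local to each section.

## 2. The equations

Along $\partial\Sigma$, let $T$ be the unit tangent, $n$ the outward conormal, and $\nu$ a unit normal. Let $\kappa_n$ be the normal curvature and $k$ the geodesic curvature, positive for a round disk. Thus $k=-\kappa_g$ in the notation of [GPT]. Put

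$$m=\frac{\eta}{2\alpha},\qquad u=k-m,\qquad G(k)=\frac{\alpha k^3-\beta k-\sigma}{2\alpha}.$$

Resonance means $m>0$ and $G(m)=0$. By Gauss–Bonnet,

$$E=\sigma A+(\beta-\alpha m^2)L+\alpha\oint(u^2+\kappa_n^2)+2\pi\eta\chi(\Sigma).\tag{2.1}$$

If $\kappa_n=0$, derivatives in arc length $s$ satisfy

$$T'=-kn,\qquad n'=kT+\tau\nu,\qquad \nu'=-\tau n.\tag{2.2}$$

For a variation with boundary values $\xi=\phi\nu+\psi n$, one then has $\delta(ds)=k\psi\,ds$ and

$$\begin{aligned}(\xi')^\perp&=(\phi'+\tau\psi)\nu+(\psi'-\tau\phi)n,\\ \delta k&=-\psi''+(\tau^2-k^2)\psi+2\tau\phi'+\tau'\phi,\end{aligned}\tag{2.3}$$

where $\perp$ denotes the part orthogonal to $T$.

For $\eta\ne0$, the Euler–Lagrange equations [GPT, §§2–3] say that $X$ is minimal and that, on $\partial\Sigma$,

$$\kappa_n=0,\qquad 2u'\tau+u\tau'=0,\qquad u''-\tau^2u+G(k)=0.\tag{2.4}$$

A closed thread surface is a minimal surface with $T'=-kn$ for one constant $k$. This constant is positive, because

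$$2kA=k\oint X\cdot n=-\oint X\cdot T'=L.\tag{2.5}$$

## 3. Rigidity

**Theorem 3.1.** *Let $m\ne0$, and let $\sigma,\beta$ be any real numbers. If a non-planar minimal surface satisfies (2.4), then $k\equiv m$ on $\partial\Sigma$.*

A boundary component with $k\not\equiv m$ determines a hyperelliptic curve, which controls a meromorphic invariant of the whole surface. We show that the poles of this invariant are incompatible with compactness.

### Step 1. An invariant

Pass to the orientable double cover if necessary. In a holomorphic coordinate $z$, put $\Phi_z=2X_z$. This is a nowhere zero holomorphic null vector. Along the positively oriented boundary, $d\Phi=(T+in)\,ds$.

Normalize the Hopf differential as

$$Q=q\,dz^2=-i(\Phi_{zz}\cdot\nu)\,dz^2.$$

It is holomorphic, is not identically zero, and equals $\tau\,ds^2$ along the boundary. It extends across the boundary by Schwarz reflection, so it has finitely many zeros.

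Away from these zeros choose $w$ with $dw^2=Q$. Using the complex bilinear product, define

$$S=\Phi_{www}\cdot\Phi_{www}.$$

This classical invariant of a null curve is unchanged by $w\mapsto\pm w+\text{const}$. With Weierstrass data $\Phi_z=f\cdot\big(\tfrac{1-g^2}2,\tfrac{i(1+g^2)}2,g\big)$, differentiation gives

$$fg_z=\pm iq,\qquad S=-2\{g,w\}=\frac2q\big(\{w,z\}-\{g,z\}\big),\tag{3.1}$$

where braces denote the Schwarzian derivative.

On a boundary component with $\tau>0$, let $\lambda=ds/dw$. It is real, and $\lambda^2\tau=1$. Put $B=\lambda_w/\lambda+ik\lambda$. From (2.2),

$$\Phi_{ww}=B\Phi_w+i\nu,\qquad \Phi_{www}=(B_w+B^2)\Phi_w+iB\nu-i\lambda^{-1}n.$$

Hence

$$S=2B_w+B^2-\lambda^{-2}.\tag{3.2}$$

### Step 2. The algebraic curve of a boundary component

By (2.4), $c=u^2\tau$ is constant on each boundary component. If $c=0$, then $u\equiv0$ there, since $\tau$ has finitely many zeros.

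Suppose, for a contradiction, that $c\ne0$ on some component $C$. Replacing $\nu$ by $-\nu$ if necessary, assume $c>0$. The function $u$ is nonconstant on $C$, since otherwise $C$ would be a line or a helix with nonzero torsion.

Integrating (2.4) gives

$$u'^2+c^2u^{-2}+V=0,$$

where $V=\frac14k^4+O(k^2)$ is a real polynomial with $dV/dk=2G$. Set

$$v=u+\tfrac23m,\qquad p=uu'.$$

We have $\lambda=u/b$ for a real constant $b$ with $b^2=c$, and so $B=(u'+iku)/b$. Substitution in (3.2) gives

$$cS=2uu''+u'^2-c^2u^{-2}-k^2u^2+2i(u+2k)uu'.$$

On eliminating $u''$ and $u'^2$, the terms in $u^{-2}$ cancel. We obtain

$$p^2=P(v),\qquad bv_w=p,\qquad bp_w=\tfrac12P'(v),\qquad cS=R(v)+6ivp,\tag{3.3}$$

with real polynomials

$$P=-c^2-u^2V=-\tfrac14v^6+O(v^4),\qquad R=-2uG-V-k^2u^2=-\tfrac94v^4+O(v^3).$$

The shift from $u$ to $v$ removes the quintic term of $P$.

The polynomial $P$ takes both signs on $\mathbb R$, so it is not a square in $\mathbb C[v]$. Let $Y$ be the connected compact Riemann surface of $p^2=P(v)$. By (3.3), we may regard $S$ as a meromorphic function on $Y$, and $dw=b\,dv/p$ as a meromorphic differential.

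There are two points $\infty_\pm$ over $v=\infty$. Near them $p=\pm\frac i2v^3(1+O(v^{-2}))$, so $dw$ has a simple zero at each. Its local primitive vanishing at $\infty_\pm$ is

$$\mathsf w=\pm ib\,v^{-2}\big(1+O(v^{-2})\big).$$

Also $cS\sim-(\frac94\pm3)v^4$. Thus the poles of $S$ are exactly $\infty_\pm$, and at these points

$$\frac{v^2}{b}=\pm\frac{i}{\mathsf w}+O(1),\qquad S\sim\frac{\delta^2-1}{\mathsf w^2},\qquad \delta=\begin{cases}5/2&\text{at }\infty_+,\\ 1/2&\text{at }\infty_-.\end{cases}\tag{3.4}$$

### Step 3. The surface is an annulus

Put $D=1+4S^3/S_w^2$. The image of $(S,D):Y\to\mathbb P^1\times\mathbb P^1$ is an algebraic curve. By (3.4), its points with $S=\infty$ have $D=\frac{25}4$ or $D=\frac14$.

The pair $(S,D)$ is also meromorphic on $\Sigma$, and satisfies the equation of this curve along $C$. By boundary uniqueness for holomorphic functions, it satisfies the equation throughout $\Sigma$.

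Suppose $Q$ has a zero of order $j\ge1$ at $z=0$, possibly on the boundary. Rotate so that $g(0)$ is finite. Then $f(0)\ne0$, because $X$ is an immersion. By (3.1), $z^2qS$ is smooth at $0$, with value $(j+1)^2-(j/2+1)^2$. Therefore

$$S\to\infty,\qquad D\to\Big(\frac{2j+2}{j+2}\Big)^2\in(1,4).$$

This is impossible, so $Q$ has no zeros.

Now $|Q|$ is a flat metric with geodesic boundary. By Gauss–Bonnet, $\Sigma$ is a flat cylinder. Write it as the strip $0\le\operatorname{Im}w\le h$ modulo a real period, with $Q=dw^2$ and $C=\{\operatorname{Im}w=0\}$.

Continue the solution $(v,p)$ of the polynomial system (3.3) along vertical segments. The function $S$ is bounded on the strip, and $R+6ivp$ is proper on the affine curve $p^2=P(v)$. So the solution cannot blow up. It is therefore holomorphic and periodic on a neighborhood of the closed strip.

Let $\tilde C$ be the other boundary component, and mark its data with tildes.

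### Step 4. The case $\tilde c\ne0$

Since $Q=dw^2$, we have $\tilde c>0$. As above, $(\tilde v,\tilde p)$ extends to the strip and satisfies its own version of (3.3), with the same function $S$.

The four functions $v,p,\tilde v,\tilde p$ are algebraic over $\mathbb C(S)$. They therefore generate the function field of a compact Riemann surface $\hat Y$, with nonconstant maps to $Y$ and $\tilde Y$. The two pullbacks of $S$ agree, as do the two pullbacks of $dw=dS/S_w$.

The function $v^2/b-\tilde v^2/\tilde b$ can have poles on $\hat Y$ only where $S$ does. At such a point, the limit of $\mathsf w^2S$ determines the sign in (3.4). The sign is thus the same for $v$ and $\tilde v$, and the poles cancel. Hence

$$v^2/b-\tilde v^2/\tilde b=\text{const}.$$

It follows that $(v^2)_w$ is real on both boundary components of the cylinder, so it is constant. By periodicity it is zero. This contradicts the nonconstancy of $u$.

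### Step 5. The case $\tilde c=0$

Now $k\equiv m$ on $\tilde C$. For real $x$, define

$$(v_1,p_1)(x)=(v,p)(x+ih),\qquad (v_2,p_2)=(\bar v_1,-\bar p_1).$$

These solve the differential system in (3.3), with $b$ and $-b$ respectively. Put $cS_j=R(v_j)+6iv_jp_j$. Then $S_1=S|_{\tilde C}$ and $S_2=\bar S_1$. With $\lambda=ds/dx$ on $\tilde C$, formula (3.2) gives

$$S_{1,2}=\frac{2\lambda_{xx}}\lambda-\frac{\lambda_x^2+1}{\lambda^2}-m^2\lambda^2\pm4im\lambda_x.\tag{3.5}$$

Choose a smooth path in $Y$ from $(v_1,p_1)(0)$ to $\infty_+$, avoiding the other zeros and poles of $dw$. Integrating $dw$ gives a path of finite length in the complex $x$-plane. Continue both solutions along it until at least one of them blows up, say at $x_0$.

Put $\mathsf w=x-x_0$. Each solution either is holomorphic at $x_0$ or tends to one of $\infty_\pm$. Thus each $S_j$ is a convergent Laurent series in $\mathsf w^{1/2}$, and

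$$\mathsf w^2S_j\to\delta_j^2-1,\qquad \delta_j\in\{\tfrac12,1,\tfrac52\},$$

where $\delta_j=1$ is the holomorphic case. By the choice of path, either $\delta_1\ne\delta_2$ or $\delta_1=\delta_2=\frac52$.

The function $\lambda$ continues along the path as a primitive of $(S_1-S_2)/(8im)$, and (3.5) persists. The sum of the two equations (3.5) is a quartic equation for $\lambda$ whose coefficients are convergent Puiseux series. So $\lambda$ is also such a series. Write $\lambda\sim l\,\mathsf w^\gamma$ with $l\ne0$.

*Suppose $\delta_1\ne\delta_2$.* Then $\lambda_x$ has a double pole, so $\gamma=-1$. Equation (3.5) gives $\delta_{1,2}^2=(2\mp iml)^2$. Hence

$$4\le|2-iml|+|2+iml|=\delta_1+\delta_2\le\tfrac72,$$

a contradiction.

*Suppose $\delta_1=\delta_2=\frac52$.* Near $\infty_+$, write $\int_{\infty_+}dv/p=\zeta^2$ for a local coordinate $\zeta$, and expand $S$ as a Laurent series in $\zeta$. We obtain $S_1$ by setting $\zeta^2=\mathsf w/b$, and $S_2$ by setting $\zeta^2=-\mathsf w/b$. So $S_1-S_2$ has no $\mathsf w^{-2}$ term and no constant term. Thus $\gamma>-1$ and $\gamma\ne1$.

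If $\gamma>1$, the term $\lambda^{-2}$ in (3.5) makes $\mathsf w^2S_1$ unbounded. If $|\gamma|<1$, then (3.5) gives $\delta_1=1-\gamma<2$. Both are contradictions, and Theorem 3.1 is proved. ∎

## 4. Closed thread surfaces: proof of Theorem B

Our examples are conjugate to minimal surfaces with spherical curvature lines. Such surfaces go back to Dobriner and Wente [W], and were used for free boundary annuli by Fernández, Hauswirth and Mira [FHM]. Toro Cardona [T] studies them on rhombic lattices. Identity (4.6) below is the relation that characterizes this class. The new point is that, with the periods closed, two asymptotic lines have constant curvature and bound a regular band. The construction is self-contained.

### 4.1. A bending lemma

Let

$$\mathcal H(x,y)=(\sinh y\cos x,\ \sinh y\sin x,\ x),\qquad J(x,y)=(x+\pi,-y).$$

For large $N$ our surfaces resemble the bent helicoids of Meeks and Weber [MW].

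**Lemma 4.1.** *Suppose $X_N:\mathbb R\times[-t,t]\to\mathbb R^3$ converges to $\mathcal H$ in $C^1_{\rm loc}$, and $X_N\circ J=R_N\circ X_N$ for rotations $R_N$ of angle $2\pi/N$. Then, for large $N$, $X_N$ embeds the quotient by $J^N$ as an $N$-band.*

*Proof.* The $R_N$ converge to the translation by $(0,0,\pi)$. So the distance $d_N$ of the axis from the origin is asymptotic to $N/2$. Use cylindrical coordinates about the axis, normalized to vanish at the origin:

$$\big(\text{distance}-d_N,\ \text{height},\ \tfrac N2\cdot\text{angle}\big).$$

Along subsequences these converge smoothly on compact sets to Euclidean coordinates with third coordinate $x_3$.

In these coordinates $R_N$ is the translation by $(0,0,\pi)$. Thus $X_N$ induces a map from the compact Möbius band $(\mathbb R\times[-t,t])/J$ to $\mathbb R^2\times\mathbb R/\pi\mathbb Z$. This map is $C^1$-close to the embedding induced by a congruent copy of $\mathcal H$, so it is an embedding isotopic to that one. Now pass to the $N$-fold cover. ∎

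### 4.2. The parameters

For $\ell>0$, put $\omega=\frac\pi2+i\ell$ and $h=-e^{-2\ell}$. The Jacobi theta function

$$\theta(z)=\sin z\prod_{j\ge1}\frac{(1-h^je^{2iz})(1-h^je^{-2iz})}{(1-h^j)^2}$$

is odd and real on $\mathbb R$, with $\theta'(0)=1$. Its zeros are simple and form the lattice $\pi\mathbb Z+\omega\mathbb Z$. It satisfies

$$\theta(z+\pi)=-\theta(z),\qquad \theta(z+\omega)=-e^{-i\omega-2iz}\theta(z).$$

The function

$$\mathcal P=-(\log\theta)''=\sum_{j\in\mathbb Z}\csc^2(z-j\omega)$$

is even and elliptic of order two.

Put $\vartheta(t)=\theta(it)/i$, and $F=\log\vartheta$ on $(0,2\ell)$. Quasi-periodicity gives

$$\vartheta(\ell+t)=e^{4t}\vartheta(\ell-t),\tag{4.1}$$

so $F'(\ell)=2$. Also $F'(t)\to+\infty$ as $t\downarrow0$, and

$$F''(t)=\mathcal P(it)=\sum_{j\text{ odd}}\operatorname{sech}^2(t-j\ell)-\sum_{j\text{ even}}\operatorname{csch}^2(t-j\ell).$$

Let $Z(\ell)=\min_{(0,\ell]}F'$, a continuous function of $\ell$. Pair each odd $j$ with $|j|\ge3$ with its even neighbor nearer to zero. This gives $F''\le2-\operatorname{csch}^2\ell$ on $(0,\ell]$. Hence $Z=2$ for small $\ell$.

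As $\ell\to\infty$, the product formula gives, locally uniformly in $s$ and with derivatives,

$$F'(\ell/2+s)=1+4e^{-\ell}\cosh2s+O(e^{-2\ell}).\tag{4.2}$$

Since $\mathcal P$ has order two, $F''$ has at most one zero in $(0,\ell)$. So for large $\ell$ the minimum is attained at $\ell/2+o(1)$, and $Z=1+(4+o(1))e^{-\ell}$.

For each $N\ge3$ we can therefore choose $\ell=\ell_N$, with $\ell_N\to\infty$, and a minimum point $a\in(0,\ell)$ such that

$$F'(a)=Z=1+\frac2N,\qquad F''(a)=0.\tag{4.3}$$

The zeros $\pm ia$ of $\mathcal P$ are distinct modulo the lattice, hence simple. Thus $F'''(a)>0$.

### 4.3. The surface

Put $\mu=e^{Z\ell-2a}$ and

$$\psi_\pm(z)=\mu^{\pm1/2}\,\frac{\theta(z\pm ia)}{\theta(z)}\,e^{\pm iZz}.$$

For $z=x+iy$ with $0<y<\ell$, define

$$X=\operatorname{Re}\int\big(\psi_-^2-\psi_+^2,\ i(\psi_-^2+\psi_+^2),\ 2\psi_+\psi_-\big)\,dz.$$

The $\psi_\pm$ have no common zero. So $X$ is a minimal immersion with metric $\lambda^2|dz|^2$, where $\lambda=|\psi_+|^2+|\psi_-|^2$. The two conditions (4.3) give, respectively,

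$$\psi_\pm(z)=\pm\frac{i\mu^{\pm1/2}\vartheta(a)}z+O(z),\qquad \psi_+\psi_-=\vartheta(a)^2\,\mathcal P.\tag{4.4}$$

**The periods close.** Let $I(z)=\bar z+\omega$. Then $\psi_\pm\circ I=e^{\pm i\pi Z/2}\,\overline{\psi_\mp}$. Hence $I$ multiplies the form

$$d(X_1+iX_2)=\overline{\psi_-^2\,dz}-\psi_+^2\,dz$$

by $-e^{i\pi Z}=e^{2\pi i/N}$. The height $X_3=-2\vartheta(a)^2\operatorname{Re}(\theta'/\theta)$ is $I$-invariant. Thus $I$ acts on the surface as a rotation of angle $2\pi/N$, and $X\circ I^N=X$.

**Horizontal lines are asymptotic.** Let $g=\psi_+/\psi_-$. The function $g'/g$ is even and elliptic, with simple poles at $\pm ia$. It vanishes at $0$ by (4.4). Comparing residues gives

$$g'/g=iF'''(a)/\mathcal P.\tag{4.5}$$

So $2\psi_-^2g'$ is a nonzero imaginary constant. By (3.1), $q$ is a nonzero real constant. The surface is therefore non-planar, and $X_{xx}\cdot\nu=\operatorname{Re}(iq)=0$.

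### 4.4. A horizontal line of constant curvature

Write $\zeta=x-iy$. Then

$$\lambda=\mu\,\psi_+(z)\psi_-(\zeta)+\mu^{-1}\psi_-(z)\psi_+(\zeta).$$

For fixed $y\in(0,\ell)$, this is an even elliptic function of complex $x$, with poles at most at $x=\pm iy$. By (4.4), near $z=0$,

$$\lambda=\frac{\rho(\zeta)}z+O(z),\qquad \rho=i\vartheta(a)\big(\mu^{3/2}\psi_--\mu^{-3/2}\psi_+\big).$$

Use $\partial_y=i(\partial_z-\partial_\zeta)$, then set $\zeta=z-2iy$. With $\rho,\rho'$ evaluated at $-2iy$, we get

$$\lambda_y=-i\Big(\frac\rho{z^2}+\frac{2\rho'}z\Big)+O(1),\qquad \lambda^2=\frac{\rho^2}{z^2}+\frac{2\rho\rho'}z+O(1).$$

Put $r(y)=i\rho(-2iy)$. The even elliptic function $r\lambda_y-\lambda^2$ has no poles, so

$$r(y)\lambda_y=\lambda^2+b(y)\tag{4.6}$$

for a continuous function $b$. Explicitly,

$$r(y)=\frac{\vartheta(a)}{\vartheta(2y)}\Big[\mu^{-1}\vartheta(2y-a)e^{2Zy}-\mu\,\vartheta(2y+a)e^{-2Zy}\Big].$$

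Thus $r$ and $b$ are real, and $r\to-\infty$ as $y\downarrow0$. With $2y=\ell+s$, identity (4.1) turns this formula into

$$r=\frac{\vartheta(a)e^{2a+2s}}{\vartheta(\ell+s)}\big[W(s)-W(-s)\big],\qquad W(s)=\vartheta(\ell-a+s)e^{(Z-2)s}.\tag{4.7}$$

In particular $r(\ell/2)=0$, so $b(\ell/2)<0$.

To find the sign of $b$ near $y=0$, work on the line $x=\pi/4$. There

$$\operatorname{Re}\mathcal P=\sum_j2\operatorname{sech}^2(2y-2j\ell)>0,$$

so (4.5) gives $\partial_y\log|g|<0$. Since $|g|=\mu$ at $y=0$ and $|g|=1/\mu$ at $y=\ell$, we have $\mu>1$.

Now $\lambda=|\psi_+\psi_-|\,(|g|+|g|^{-1})$, and $|\psi_+\psi_-|$ is even in $y$. Hence $\lambda_y(\pi/4,0)<0$. By (4.6), $b\to+\infty$ as $y\downarrow0$.

So $b(y_1)=0$ for some $y_1\in(0,\ell/2)$. Equation (4.6) forces $r(y_1)\ne0$. The line $y=y_1$, as the boundary of $\{y\ge y_1\}$, has constant geodesic curvature

$$-\lambda_y/\lambda^2=-1/r(y_1).$$

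The symmetry $I$ gives the same curvature on $y=\ell-y_1$. Hence

$$\{y_1\le y\le\ell-y_1\}\big/\langle I^N\rangle$$

is a closed thread surface. It is a Möbius band for odd $N$ and an annulus for even $N$.

### 4.5. Embeddedness

Let $N\to\infty$. Then $a-\ell/2\to0$ and $\mu\to1$. Write $z=\frac12(i\ell+\xi+is)$. The product formula gives, locally uniformly,

$$\psi_+\to2\cos\tfrac{\xi+is}2,\qquad \psi_-\to-2i\sin\tfrac{\xi+is}2.$$

After translations, $X$ therefore converges smoothly to a congruent copy of $2\mathcal H(\xi,s)$. The map $I$ becomes $J$. Moreover $\lambda\to4\cosh s$ and $\lambda_y\to8\sinh s$.

The prefactor in (4.7) is asymptotic to $e^{\ell/2}/(2\cosh s)$. By (4.2),

$$W'=W\cdot\big(F'(\ell-a+s)+Z-2\big)\sim4e^{-\ell/2}\cosh^2s.$$

Consequently

$$r\to\frac{2(s+\sinh s\cosh s)}{\cosh s},\qquad b\to16\,(s\tanh s-1).$$

Let $t_0>1$ solve $t_0\tanh t_0=1$. The limit of $b$ changes sign at $s=-t_0$, so we can choose $y_1$ with $2y_1-\ell\to-t_0$. Rescale $s$ slightly to fix the domain, and apply Lemma 4.1. This proves Theorem B. ∎

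## 5. Proof of Theorem A

By Theorem 3.1, a non-planar equilibrium is a closed thread surface of curvature $m$. Then (2.5) gives $m>0$, and (2.4) gives $G(m)=0$. So the parameters are resonant.

Conversely, at resonance every closed thread surface of curvature $m$ satisfies (2.4). The surfaces of Theorem B can be dilated to have this curvature. This proves parts 1 and 2.

For part 3, note that $\beta-\alpha m^2=-\sigma/m$ at resonance. By (2.1), the second variation along $X+\epsilon\xi$ satisfies

$$\delta^2E\le C\int_\Sigma|\nabla\xi|^2-\frac\sigma m\oint|(\xi')^\perp|^2+2\alpha\oint\big((\delta k)^2+(\delta\kappa_n)^2\big),$$

with $C$ independent of $\xi$.

Take a boundary component of length $L_1$ and a large $j\in(2\pi/L_1)\mathbb Z$. On that component set

$$\xi=\cos(js)\,\nu+\frac{2\tau}{j}\sin(js)\,n.$$

By (2.3), $\delta k=O(1)$ and $\oint|(\xi')^\perp|^2=\frac12L_1j^2+O(1)$. Extend $\xi$ with support in a collar of width $1/j$, so that $\int|\nabla\xi|^2=O(j)$.

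Finally,

$$\delta\kappa_n=\nu\cdot\delta(T')+m\,\nu\cdot\partial_n\xi,$$

and the first term depends only on the boundary values of $\xi$. We can prescribe $\partial_n\xi$ by adding a field that vanishes on the boundary and has arbitrarily small Dirichlet integral. So we can arrange $\delta\kappa_n=0$. Then, for large $j$,

$$\delta^2E\le-\frac{\sigma L_1}{2m}j^2+O(j)<0.\qquad ∎$$

The same results apply to the Euler–Helfrich energy of [PP] with zero spontaneous curvature. Writing $H$ for mean curvature, this is

$$E_H=a\int H^2+\eta\int K+\oint(\alpha\kappa^2+\beta),\qquad a,\alpha,\beta>0.$$

**Corollary 5.1.** *For $\eta\ne0$, $E_H$ has a non-planar minimal critical surface if and only if $\eta=2\sqrt{\alpha\beta}$. At that value, the surfaces of Theorem B, dilated to curvature $m$, are absolute minimizers among annuli or Möbius bands, respectively.*

*Proof.* Minimal critical surfaces satisfy (2.4) with $\sigma=0$ [PP, §3]. For a non-planar one, Theorem 3.1 forces $m>0$ and $\alpha m^2=\beta$. In that case (2.1) gives

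$$E_H=a\int H^2+\alpha\oint(u^2+\kappa_n^2)+2\pi\eta\chi,$$

and closed thread surfaces of curvature $m$ attain the lower bound $2\pi\eta\chi$. ∎

## 6. The classical problem: proof of Theorem C

We bend a helicoidal equilibrium using the implicit function theorem.

### 6.1. Straight bands

Fix $t>0$. In this section write $s=\sinh t$ and $c=\cosh t$. Define

$$\hat\alpha=\tfrac12c^3(t-\coth t),\qquad \hat\beta=\hat\alpha\,\frac{s^2}{c^4}-\frac{t+sc}{c},$$

and use the energy $A+\oint(\hat\alpha\kappa^2+\hat\beta)$. One half twist of the strip $\rho\mathcal H$, $|y|\le y_0$, has energy $\pi f$, where

$$f(\rho,y_0)=\rho^2(y_0+\sinh y_0\cosh y_0)+\frac{2\hat\alpha\sinh^2y_0}{\rho\cosh^3y_0}+2\hat\beta\rho\cosh y_0.$$

Our choice of coefficients makes $(1,t)$ a critical point of $f$.

We have $\hat\alpha>0$ exactly when $t>t_0$. At $t=t_0$ the energy is $A-L/k$, where $k=s/c^2$ is the curvature of the boundary helices.

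### 6.2. Reduction to the boundary

For $(\rho,\epsilon)$ near $(1,0)$, consider near the strip the flat metric

$$dx_1^2+dx_2^2+(\rho+\epsilon x_1)^2dx_3^2.$$

It is invariant under translation by $(0,0,\pi)$ and under $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$. We consider only strips with these two symmetries.

One boundary curve determines the other. Write it as $\mathcal H(x,t)+\phi\nu+\psi n$. Here $U=(\phi,\psi)\in C^{4,1/2}$ is $2\pi$-periodic, with $\phi$ odd and $\psi$ even.

Symmetric normal variations of the helicoid are odd in $x$. On the mode $\sin jx$, the Jacobi operator is a positive multiple of

$$-\partial_y^2+j^2-2\operatorname{sech}^2y.$$

With Dirichlet conditions this is positive for every $j\ge1$, because $\operatorname{sech}y$ is a positive solution for $j=1$. So each small $U$ spans a unique nearby symmetric minimal strip, depending smoothly on all parameters.

Let $\mathcal E(U,\rho,\epsilon)$ be the energy of one half twist. Its gradient in $U$ is the boundary Euler–Lagrange operator, with values in $C^{0,1/2}$. That operator inherits the symmetries, so zeros of the gradient are equilibria.

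At $(0,1,0)$, screw invariance makes the gradient constant in $x$. Its $\phi$-component is odd, hence zero. Its $\psi$-component and $\partial_\rho\mathcal E$ vanish by §6.1. So this is a critical point in $(U,\rho)$.

Screw invariance also splits the Hessian into $2\times2$ blocks, each analytic in $t$. Block $0$ is the Hessian of $f$, up to a change of variables. For $j\ge1$, block $j$ acts on multiples of $(\sin jx,0)$ and $(0,\cos jx)$. Translation in $x_1$ gives a kernel vector $U_0$ in block $1$.

### 6.3. Nondegeneracy

**Lemma 6.1.** *For all but countably many $t$, the kernel of the Hessian is $\mathbb RU_0$.*

*Proof.* By analyticity it suffices to check that, at $t=t_0$, block $1$ is nonzero and all other blocks are invertible. There $t=c/s$ and $c^2>2$.

Block $0$ has entries

$$f_{\rho\rho}=2c^3/s,\qquad f_{\rho y_0}=2c^2,\qquad f_{y_0y_0}=4sc-2c^3/s.$$

Its determinant is $-4c^4/s^2\ne0$.

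For the other blocks, extend $\phi$ as a Jacobi field, move the boundary by $\psi$ along the rulings, and take the normal graph of $\phi$. By (2.3), the second variation of $A-L/k$ is

$$\oint\Big[\phi\,\partial_n\phi+k\psi^2-\frac1k\big((\phi'+\tau\psi)^2+(\psi'-\tau\phi)^2\big)\Big].$$

Here $'=c^{-1}\partial_x$ and $|\tau|=c^{-2}$.

On mode $j$, write $\partial_n\phi=\mu_j\phi/c$. The Dirichlet principle on $[0,t]$, tested with $\sinh jy$, gives $\mu_j\le j\coth jt\le jc/s$. Block $j$ is a negative multiple of

$$\begin{pmatrix}j^2c^2+1-sc\mu_j&\pm2jc\\ \pm2jc&(j^2-1)c^2+2\end{pmatrix}.$$

This is nonzero for $j=1$. For $j\ge2$, the first diagonal entry exceeds $jc^2$, and the second is at least $2j^2\ge4j$. So the determinant is positive. ∎

### 6.4. Bending

Fix $t>t_0$ as in Lemma 6.1. Let $\Pi$ be the $L^2$ projection onto $U_0^\perp$. For $U\perp U_0$, consider the system

$$\Pi\nabla_U\mathcal E=0,\qquad \partial_\rho\mathcal E=0.$$

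Since $\hat\alpha>0$, the linearization of $\nabla_U\mathcal E$ is a fourth-order elliptic ordinary differential operator plus a compact operator. So the linearized system is Fredholm of index zero. It is injective by Lemma 6.1. The implicit function theorem gives a solution $(U,\rho)$ for small $\epsilon$, depending continuously on $\epsilon$ and on nearby $t$.

For this solution, $\nabla_U\mathcal E=\varkappa U_0$ with $\varkappa\in\mathbb R$. Translating the strip by $d$ in $x_1$ has the same effect on the energy as replacing $\rho$ by $\rho+\epsilon d$. The derivative along this translation is therefore $\epsilon\,\partial_\rho\mathcal E=0$. The corresponding variation of $U$ is $U_0+o(1)$ as $\epsilon\to0$. Hence $\varkappa=0$, and the strip is an equilibrium. It is smooth by elliptic regularity.

Take $\epsilon=2/N$ and apply the local isometry

$$(x_1,x_2,x_3)\mapsto\big((x_1+\rho/\epsilon)e^{i\epsilon x_3}-\rho/\epsilon,\ x_2\big)\in\mathbb C\times\mathbb R.$$

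Translation by $(0,0,\pi)$ becomes a rotation of angle $2\pi/N$. By Lemma 4.1, for large $N$ we obtain an $N$-band that is an equilibrium with coefficients $(\sigma,\alpha,\beta)=(1,\hat\alpha,\hat\beta)$.

### 6.5. The range of parameters

Up to dilation and multiplication of the energy by a constant, $(\sigma,\alpha,\beta)$ is determined by $\beta^3/(\alpha\sigma^2)$. The continuous function $\hat\beta^3/\hat\alpha$ tends to $-\infty$ as $t\downarrow t_0$, and is asymptotic to $t^2/4$ as $t\to\infty$. It therefore takes every real value. Only countably many $t$ were excluded, which proves part 1.

For our bands, the dimensionless length is

$$\frac{\sigma L^3}\alpha=N^3\Big(\frac{16\pi^3}{t-\coth t}+o(1)\Big).$$

This holds uniformly for $t$ in a small closed interval, on which the left side is continuous in $t$. The leading coefficient is strictly decreasing. The intermediate value theorem gives part 2. ∎
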